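# The cost of convex range search in random quadtrees and k-d trees, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Build a quadtree or a k-d tree on $n$ independent points of $[0,1]^d$ with a positive Hölder density, and let $\mu$ be their law. We prove that a range query $K$ visits
$$n\mu(K)+n^{\beta}Z(K)+O(n^{\beta-\varepsilon})$$
nodes, almost surely and simultaneously for all convex sets $K$. Here $\beta$ is the Flajolet–Puech exponent and $Z$ is a continuous random field. The corresponding statement holds in every codimension, in particular for all partial match queries. For uniform data, $\mathbb EZ(K)$ is an explicit weighted surface area. Special cases prove the conjecture of Broutin and Sulzbach on dimensions $d\ge3$, and the almost sure uniform convergence conjectured by Broutin, Neininger and Sulzbach and by Curien.

## 1. Introduction

Let $d\ge2$, and let $X_1,X_2,\dots$ be independent points of $[0,1]^d$ with law $\mu$ and density $f$. Each node $u$ of the tree has an open box $Q_u$, its *cell*, and stores the first point $X_u$ that falls in $Q_u$. The root cell is $(0,1)^d$. The cells of the children are obtained by cutting $Q_u$ through $X_u$. A *quadtree* [14] cuts in all $d$ coordinates. A *k-d tree* [1] cuts in one coordinate, chosen cyclically according to the depth.

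Among the nodes storing $X_1,\dots,X_n$, a search for the data in a set $K$ visits those whose cells meet $K$. Let $C_n(K)$ be their number. Let $N_n(K)$ be the number of points reported, and let $W_n(K)=C_n(K)-N_n(K)$ be the wasted work.

Throughout, $1\le s\le d-1$ and $m=d-s$. Let $\beta=\beta_s$ be the positive root of
$$(\beta+2)^s(\beta+1)^m=2^d .$$
Then $\beta<1$, and strict concavity of the logarithm gives $\beta>m/d$. We also set $\beta_d=0$. A *partial match query* is an axis-parallel flat of codimension $s$.

### Previous results

All the results below concern uniform data.

In arbitrary dimension, the known results are about means.

- A uniformly random partial match query has mean cost asymptotic to $\kappa n^\beta$. This is due to Flajolet and Puech [16] and to Flajolet, Gonnet, Puech and Robson [15]. Chern and Hwang [7, 8] evaluated the constants.
- Chanzy, Devroye and Zamora-Cura [6] bounded the mean cost of randomly placed orthogonal and convex queries. See also Duch and Martínez [13].
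- Duch, Lau and Martínez [11, 12] derived the mean cost of a fixed partial match query. For quadtrees they assumed that the normalized mean converges.

The limit law of [17] concerns an idealized model that removes the dependence between subtrees. For the actual cost, limit theorems were known only for axis-parallel queries in the plane.

- Curien and Joseph [10] found the mean for a fixed line.
- Broutin, Neininger and Sulzbach [3, 4] proved a functional limit theorem in distribution for partial match. In [3] they conjectured almost sure convergence.
- Curien [9] proved almost sure convergence for each fixed line. He left almost sure uniform convergence open.
- Broutin and Sulzbach [5] proved uniform convergence in probability over all rectangles. They noted that even the analogue of [4] was unknown for $d\ge3$, and conjectured that their theorem holds for boxes in every dimension.

### New results

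Let $\mathcal K_1$ be the family of **all** nonempty compact convex subsets of $[0,1]^d$. For $s\ge2$, let $\mathcal K_s$ consist of those of dimension at most $m$. These families carry the Hausdorff metric.

**Theorem 1.** Let $f$ be positive and Hölder continuous on $[0,1]^d$. For either tree and each $s$, there are $\varepsilon>0$ and a random continuous function $Z:\mathcal K_s\to[0,\infty)$ such that
$$n^{\varepsilon}\sup_{K\in\mathcal K_s}\left|\frac{C_n(K)-n\mu(K)}{n^\beta}-Z(K)\right|\longrightarrow0$$
almost surely and in every $L^p$, $p<\infty$. The same holds with $W_n(K)$ as the numerator. The variable $\max Z$ has finite moments of all orders.

If a fixed $K\in\mathcal K_s$ has dimension at least $m$, meets the open cube and does not contain it, then $Z(K)>0$ almost surely.

Restricting to boxes proves the conjecture of [5]. Restricting to axis-parallel flats extends [3, 4] to all dimensions and answers the question of [9]. The theorem also covers queries chosen after seeing the data:
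$$n^{-\beta}\max_K W_n(K)\to\max_KZ(K)\in(0,\infty)$$
almost surely and with all moments. So the worst convex query wastes the same order of work as a fixed one. Taking hyperplanes shows that the stabbing number of the tree has exact order $n^{\beta_1}$.

For uniform data we identify the limit. Let $g_a$ be the probability density on $(0,1)$ proportional to $(x(1-x))^{(a-1)/2}$. For $I\subset\{1,\dots,d\}$, write $J=I^c$ and $x=(z,y)\in\mathbb R^I\times\mathbb R^J$. For $|I|=s$, put
$$\rho_I(x)=\prod_{i\in I}g_{\beta+1}(x_i)\prod_{j\in J}g_\beta(x_j)$$
on the open cube, and $\rho_I=0$ elsewhere.

Let $K\in\mathcal K_s$. For almost every $y$ in the projection $\mathrm{pr}_JK$, the fibre $\{z:(z,y)\in K\}$ is a point or, when $s=1$, an interval. Denote its endpoints by $b_I^-(y)$ and $b_I^+(y)$. Define
$$\Phi(K)=\sum_{|I|=s}\frac{\kappa_I}2\int_{\mathrm{pr}_JK}\Big(\rho_I(b_I^-(y),y)+\rho_I(b_I^+(y),y)\Big)\,dy .$$
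Here $\kappa_I>0$ is the classical constant for a uniformly random partial match query specifying the coordinates $I$. For $s=1$ and a convex body with unit normal $\mathbf n$, this reads
$$\Phi(K)=\frac12\sum_{i=1}^d\kappa_{\{i\}}\int_{\partial K}\rho_{\{i\}}\,|\mathbf n_i|\,d\mathcal H^{d-1}.\tag{1}$$

Call a *round* one level of a quadtree, or $d$ levels of a k-d tree. Let $\mathcal R_k$ be the set of nodes reached after $k$ rounds. Let $K_u$ be $K\cap\overline{Q_u}$, rescaled to the unit cube.

**Theorem 2.** For uniform data and $K\in\mathcal K_s$, we have $\mathbb EZ(K)=\Phi(K)$, and almost surely
$$Z(K)=\lim_{k\to\infty}\sum_{u\in\mathcal R_k}|Q_u|^\beta\,\Phi(K_u).$$

In particular, the function $g$ defined in [5] by an integral equation is the distribution function of $g_\beta$.

**Corollary 3.** For uniform data and $K=\{z\}\times[0,1]^J$ with $|I|=s$,
$$Z(K)\overset d=\kappa_I\prod_{i\in I}g_{\beta+1}(z_i)\cdot\Psi ,$$
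where $\mathbb E\Psi=1$ and the law of $\Psi$ does not depend on $z$. For quadtrees, with $v=2/(2\beta+1)$ and $\mathrm B$ the beta function,
$$\mathbb E\Psi^2=\frac{(v+2\mathrm B(\beta+1,\beta+1))^m-v^m}{(\beta+1)^s-v^m}.$$

This removes the assumption in [12] and gives the asymptotic variance in every dimension.

### Method

Sections 2–4 find the mean for uniform data, with a power saving that is uniform in $K$. The main tools are an exact identity for the event that a box meets a convex set, and a local limit theorem for cells.

Sections 5 and 6 compare the tree at times $t^{1-\eta}$ and $t$. Convex sets can be replaced by polytopes with about $t^{m/d}$ vertices, while the cost is a sum of nearly $t^\beta$ conditionally independent terms. The inequality $\beta>m/d$ then gives uniformity over all queries.

Conditioning at an intermediate time follows Curien [9]. Coupling relative positions goes back to [10]. The martingale in Theorem 2 generalizes that of [3]. We do not use the contraction method.

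## 2. Notation and interval splitting

Let the points arrive at the times of a unit-rate Poisson process. Subscripts $t$ and $r$ refer to time, and $n$ to the first $n$ points. Node $u$ becomes occupied at time $\tau_u$. The set $\mathcal L_t$ of *leaves* consists of the unoccupied nodes all of whose ancestors are occupied. Their cells tile the cube.

A set $K$ *crosses* $Q$ if $Q$ meets $K$ and $Q\not\subset K$. Let $H_t(K)$ count the occupied nodes whose cells are crossed by $K$. Then $W_t\le H_t$, and both increase with $t$. Functionals of a set always refer to its intersection with the cube, and vanish on the empty set.

A box $Q$ has lower corner $c$ and side lengths $\ell_i$. Put $\ell_I=\prod_{i\in I}\ell_i$, $\ell_{\min}=\min_i\ell_i$ and $\phi_Q(x)=(c_i+\ell_ix_i)_i$.

Given the tree at time $r$, the subtrees below its leaves evolve independently. After rescaling, the subtree at $u$ is a tree of the same kind, run at speed $\mu(Q_u)$. Its density $f_u$ is proportional to $f\circ\phi_{Q_u}$. The same is true below a fixed level.

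A subtree of a k-d tree may start with any coordinate, which we call its *phase*. We treat all phases at once. The constants $\kappa_I$ depend on the phase, and $\Phi(K_u)$ is always taken in the phase of $u$.

The constants $C<\infty$ and $\varepsilon>0$ may change from line to line. Suprema over Borel families of queries are measurable on the completed probability space.

**In Sections 2–4 the data are uniform.** Cut $(0,1)$ at a uniform point, and repeat independently in each piece. Let $\pi_k$ be the intensity measure of the $2^k$ intervals $(c,c+\ell)$ of generation $k$. The sides of the cell of a fixed node are independent. Hence, for both trees, the cells of $\mathcal R_k$ have intensity $\pi_k^{\otimes d}$. At intermediate levels some factors are $\pi_{k+1}$.

**Lemma 4.** Let $0<\lambda\le1$, $a>0$ and $k\ge1$.

(a) $\int\ell^a\,(\phi_{(c,c+\ell)})_*g_a\,d\pi_1=\frac2{a+1}g_a$, and $\int\ell^a\,d\pi_k=(\frac2{a+1})^k$.

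(b) $\sup_z\int\ell^\lambda\mathbf 1\{c<z<c+\ell\}\,d\pi_k\le C_\lambda(\frac2{\lambda+2})^k$.

(c) $\pi_k=\pi_k^{\rm e}+p_k(c,\ell)\,dc\,d\ell$, where $\int\ell^\lambda d\pi^{\rm e}_k=2(\lambda+1)^{-k}$ and $p_k\le4^k\ell^{-3/2}$. Also $p_2\ge2$ on $\{0<c<1-\ell\}$.

*Proof.* (a) A uniform cut multiplies the product of the distances from $z$ to the two ends of its interval by a uniform variable $U$. So the first integral has density $g_a(z)\,\mathbb EU^{(a-1)/2}$ at $z$. The second formula holds because each length is a product of $k$ independent uniform variables.

(b) Put $T\psi(z)=\mathbb E[\ell^\lambda\psi(z')]$. Here $\ell$ is the length of the piece containing $z$ after one cut, and $z'$ is the relative position of $z$ in it. We must bound $T^k1$. For $h(z)=(z(1-z))^{\lambda/2}$, part (a) gives $Th=\frac2{\lambda+2}h$. Moreover,
$$T1(z)=\frac{2-z^{\lambda+1}-(1-z)^{\lambda+1}}{\lambda+1}\le\frac1{\lambda+1}+2h(z).$$
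Iterate, using $\frac1{\lambda+1}<\frac2{\lambda+2}$.

(c) Let $\pi_k^{\rm e}$ come from the two extreme intervals. Each has length density
$$\frac{\log^{k-1}(1/\ell)}{(k-1)!}\le2^{k-1}\ell^{-1/2}.$$
We have $p_1=0$ and $p_2=\frac1{c+\ell}+\frac1{1-c}$. Conditioning on the parent interval gives
$$p_{k+1}(c,\ell)\le2\int_\ell^1\sup_{c'}p_k(c',L)\,\frac{dL}L+2^k\ell^{-3/2}.$$
The bound follows by induction. ∎

For $\boldsymbol\lambda=(\lambda_i)$ put
$$\chi_I(\boldsymbol\lambda)=\prod_{i\in I}\frac2{\lambda_i+2}\prod_{j\in J}\frac2{\lambda_j+1}.$$
Write $\chi_I(\lambda)$ when all $\lambda_i$ equal $\lambda$. Thus $\chi_I(\beta_{|I|})=1$.

## 3. A local limit theorem for cells

Fix $I\neq\emptyset$. For a finite signed measure $\omega$ on $[0,1]^d$, let $\omega(1)$ be its total mass, and define
$$\|\omega\|=\sup\Big\{\Big|\int\psi\,d\omega\Big|:\ \psi\text{ bounded Borel},\ \sup_y\int|\psi(z,y)|\,dz\le1\Big\}.$$
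This norm dominates the total variation norm $\|\cdot\|_{TV}$ and is monotone in $|\omega|$.

Put $\omega^Q=\ell_I(\phi_Q)_*\omega$. A change of variables in $z$ gives $\|\omega^Q\|\le\|\omega\|$. More generally, let $\omega\ge0$ and let $\Pi=\bigotimes\Pi_i$ be a finite product measure on boxes. Then
$$\Big\|\int\omega^Q\,\Pi(dQ)\Big\|\le\|\omega\|\prod_{i\in I}\sup_z\Pi_i\{\text{intervals containing }z\}\prod_{j\in J}\Pi_j(1).\tag{2}$$
Indeed, for a test function $\psi$, every $z$-integral of $\int\ell_I\,|\psi\circ\phi_Q|\,\Pi(dQ)$ is bounded by the factor multiplying $\|\omega\|$.

**Proposition 5.** Let $\omega\ge0$ with $\|\omega\|\le1$, and put $\Gamma_t=\mathbb E\sum_{\tau_u\le t}\omega^{Q_u}$. The following hold for all $t\ge0$, with constants independent of $\omega$.

(a) If $\beta_{|I|}<\lambda\le1$, then $\Gamma_t\le t^\lambda\Omega$ for a measure $\Omega$ that does not depend on $t$ and has $\|\Omega\|\le C_\lambda$.

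(b) If $|I|=s$, then $\|\Gamma_t-\kappa_I\omega(1)t^\beta\rho_I\|\le Ct^{\beta-\varepsilon}$.

*Proof.* (a) Given the cells, the wait for $u$ after its parent is exponential with rate $|Q_u|$. So $\tau_u\le t$ has conditional probability at most $(t|Q_u|)^\lambda$. Take $\Omega=\mathbb E\sum_u|Q_u|^\lambda\omega^{Q_u}$. By (2) and Lemma 4, $\|\Omega\|\le C\sum_k\chi_I(\lambda)^k<\infty$.

(b) For $t\le1$ the claim follows from $\|\Gamma_t\|\le t$. For large $t$ we proceed in four steps.

*Step 1: a renewal equation.* For a family of measures $(e_t)$ put
$$(\mathcal T^ke)_t=\int (e_{t|Q|})^Q\,\pi_k^{\otimes d}(dQ).$$
Condition on the first arrival and differentiate in $t$. This gives
$$\Gamma_t=(\omega-\dot\Gamma_t)+\mathbb E\sum_{u\text{ child of the root}}(\tilde\Gamma_{t|Q_u|})^{Q_u},\qquad \dot\Gamma_t=\mathbb E\sum_{u\in\mathcal L_t}|Q_u|\,\omega^{Q_u},$$
where $\tilde\Gamma$ belongs to the next phase.

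The leaf volumes sum to 1, and the root is the only leaf with probability $e^{-t}$. Hence $\omega-\dot\Gamma_t$ has nonnegative mass and norm at most $2\min(1,t)$. Iterating through one round, we obtain
$$\Gamma=q+\mathcal T\Gamma,\qquad q_t(1)\ge0,\qquad\|q_t\|\le C\min(1,t).\tag{3}$$

*Step 2: total mass.* We have $\Gamma_t(1)=\omega(1)\bar\Gamma(t)$. Here $\bar\Gamma(t)=\mathbb E\sum_{\tau_u\le t}\ell_I(Q_u)$ is the mean cost of a uniformly random partial match query.

Take masses in (3) with $\omega$ equal to Lebesgue measure, and iterate. The remainder after $k$ iterations is at most $t\chi_I(1)^k$, which tends to 0. Therefore
$$\bar\Gamma(t)=\bar q(t)+\int_0^\infty\bar q(te^{-x})\,R(dx),\qquad0\le\bar q(t)\le C\min(1,t),$$
where $R$ has Laplace transform
$$\sum_{k\ge1}\chi_I(\lambda)^k=\frac{2^d}{(\lambda+2)^s(\lambda+1)^m-2^d}.$$
This rational function has a simple pole at $\beta$. Comparing moduli shows that all its other poles have smaller real part. By partial fractions, $R$ has density $c_0e^{\beta x}+O(e^{(\beta-\varepsilon)x})$, with $c_0>0$ and $0<\varepsilon<\beta$. It follows that
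$$\bar\Gamma(t)=\kappa_It^\beta+O(t^{\beta-\varepsilon}),\qquad\kappa_I=c_0\int_0^\infty\bar q(v)v^{-\beta-1}dv .$$
Since $\bar\Gamma$ is positive, $\kappa_I>0$.

*Step 3: total variation.* Put $e_t=\Gamma_t-\kappa_I\omega(1)t^\beta\rho_I$. By Lemma 4(a), $\mathcal T$ fixes the family $t^\beta\rho_I$. So (3) gives
$$\|e_t-(\mathcal T^ke)_t\|\le C2^{dk}.\tag{4}$$
Write $e_t=e_t(1)\rho_I+e^0_t$. By Step 2, $|e_t(1)|\le Ct^{\beta-\varepsilon}$ and $\|e_t^0\|_{TV}\le Ct^\beta$. Also $e_t^0(1)=0$.

Let $k$ be even. The measure $\ell_I|Q|^\beta\pi_k^{\otimes d}(dQ)$ is a probability measure. Under it, $\phi_Q$ is a composition of $k/2$ independent and identically distributed maps $x\mapsto(c_i+\ell_ix_i)_i$. Condition on the side lengths of all these maps. This fixes $|Q|$. Each map then acts as a Markov kernel through its random corner, and the corners are independent.

Call a map *good* if all its sides lie in $[\frac18,\frac14]$. Each map is good with a fixed positive probability. The $\ell$-marginal of $\pi_2$ has density $4\log(1/\ell)$, and $p_2\ge2$. So the conditional law of the corner of a good map dominates $5^{-d}$ times Lebesgue measure on $(0,\frac34)^d$.

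From every starting point, the kernel of a good map therefore dominates $5^{-d}$ times Lebesgue measure on $(\frac14,\frac34)^d$. Hence it contracts the total variation of measures of mass zero by the factor $1-10^{-d}$. Averaging over the side lengths gives
$$\|(\mathcal T^ke^0)_t\|_{TV}\le Ct^\beta e^{-c_1k}$$
for some $c_1>0$. For $t\ge1$, (4) now yields
$$\|e_t\|_{TV}\le C2^{dk}t^{\beta-\varepsilon}+Ct^\beta e^{-c_1k}.$$
Take $k$ close to a small multiple of $\log t$. After decreasing $\varepsilon$, we get $\|e_t\|_{TV}\le Ct^{\beta-\varepsilon}$ for all $t$.

*Step 4: the stronger norm.* Split $(\mathcal T^ke)_t$ into two parts using Lemma 4(c).

In the first part, every coordinate in $I$ uses the density $p_k$. Test against $\psi$ and integrate first over $(c_i)_{i\in I}$. This leaves $|Q|$ unchanged and integrates $|\psi|$ in $z$. So the first part has norm at most
$$2^{km}\Big(4^k\int_0^1\ell^{-1/2}d\ell\Big)^s\sup_{v\le t}\|e_v\|_{TV}\le C4^{dk}t^{\beta-\varepsilon}.$$

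In the second part, some coordinate in $I$ uses $\pi^{\rm e}_k$. For $t\ge1$ and $\lambda\in(\beta,1]$, part (a) gives
$$|e_{t|Q|}|\le t^\lambda|Q|^\beta(\Omega+\kappa_I\rho_I).$$
Apply (2), Lemma 4 and $\chi_I(\beta)=1$. Together with (4), we get
$$\|e_t\|\le C4^{dk}t^{\beta-\varepsilon}+C_\lambda t^\lambda\Big(\frac{\beta+2}{2\beta+2}\Big)^k .$$
Take $k$ close to a small multiple of $\log t$, and then take $\lambda$ close to $\beta$. ∎

A *probe of type $I$* is a function of boxes of the form
$$\Delta(Q)=\mathbf 1\{y\in D,\ b(y)\in\phi_Q^I(S)\},\qquad y=\phi_Q^J(\theta).$$
Here $\phi_Q^I,\phi_Q^J$ are the components of $\phi_Q$. The parameters are a point $\theta\in[0,1]^J$, a product $S\subset[0,1]^I$ of half-open intervals, a Borel set $D$, and a Borel map $b:D\to\mathbb R^I$.

Take $\omega=\mathbf 1_S\,dz\otimes\delta_\theta$. Let $\psi_\zeta(\cdot,y)$ be $\mathbf 1_D(y)$ times the uniform density on a cube of side $\zeta$ with a corner at $b(y)$. This cube extends upwards in the coordinates where $S$ is closed on the left, and downwards in the others. As $\zeta\downarrow0$, $\int\psi_\zeta\,d\omega^Q\to\Delta(Q)$ boundedly. Since $g_{\beta+1}$ is bounded and continuous, Proposition 5 gives, uniformly over probes,
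$$\mathbb E\sum_{\tau_u\le t}\Delta(Q_u)\le C_\lambda t^\lambda\qquad(\beta_{|I|}<\lambda\le1),\tag{5}$$
$$\mathbb E\sum_{\tau_u\le t}\Delta(Q_u)=\kappa_I|S|\,t^\beta\int_D\rho_I(b(y),y)\,dy+O(t^{\beta-\varepsilon})\qquad(|I|=s).\tag{6}$$

## 4. The mean cost of a convex query

Let $K\subset(0,1)^d$ be compact and convex, and let $I$ be any set of coordinates. For $y\in\mathrm{pr}_JK$, let $(b_I(y),y)$ minimize $|x|^2$ on the fibre of $K$ over $y$. Call the minimum $w_J(y)$. The function $w_J$ is strictly convex.

For $\theta\in\{0,1\}^J$, let $O_\theta=\prod_{j\in J}(-1)^{\theta_j}[0,\infty)$. Let $D_{I,\theta}$ be the set of $y\in\mathrm{pr}_JK$ that minimize $w_J$ on $\mathrm{pr}_JK\cap(y+O_\theta)$. The minima involved are lower semicontinuous in $y$, so $b_I$ and $D_{I,\theta}$ are Borel.

The next identity is in the spirit of mixed subdivisions of Minkowski sums.

**Lemma 6.** For every open box $Q$, with $y_\theta=\phi_Q^J(\theta)$,
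$$\mathbf 1\{\overline Q\cap K\ne\emptyset\}=\sum_I\sum_{\theta\in\{0,1\}^J}\mathbf 1\{y_\theta\in D_{I,\theta},\ b_I(y_\theta)\in\mathrm{pr}_IQ\}.\tag{7}$$
For each $I$, the sets $D_{I,\theta}$ partition $\mathrm{pr}_JK$ up to a null set. Also $D_{\emptyset,0}=K$.

*Proof.* The relatively open faces $\mathrm{pr}_IQ\times\{y_\theta\}$ partition $\overline Q$. We claim that the term $(I,\theta)$ equals 1 exactly when the unique minimizer of $|x|^2$ on $K\cap\overline Q$ lies in the corresponding face.

Let $K'=K\cap(\mathbb R^I\times(y_\theta+O_\theta))$, which contains $K\cap\overline Q$. By definition, the term equals 1 exactly when the minimizer on $K'$ lies in that face. In that case it is also the minimizer on $K\cap\overline Q$. Conversely, $K'$ and $K\cap\overline Q$ agree near each point of the face. So a minimizer on $K\cap\overline Q$ lying in the face is a local minimizer on $K'$, hence a global one. This proves (7).

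At almost every $y\in\mathrm{pr}_JK$, the function $w_J$ is differentiable with all partial derivatives nonzero. Indeed, by strict convexity each partial derivative vanishes at most once on each line in its direction. At such a point, the signs of the derivatives determine the unique $\theta$ with $y\in D_{I,\theta}$. Finally, $D_{\emptyset,0}=K$ because $|x|^2$ increases in each coordinate on the cube. ∎

**Proposition 7.** There is $\varepsilon_0\in(0,\beta)$ such that, uniformly in $K\in\mathcal K_s$ and $t\ge0$,
$$|\mathbb EW_t(K)-t^\beta\Phi(K)|\le Ct^{\beta-\varepsilon_0},\qquad\mathbb EH_t(K)\le C_\lambda t^\lambda\quad(\beta<\lambda\le1).$$
If $\dim K\le m$ and $\boldsymbol\lambda\in(0,1]^d$, then also
$$\int\mathbf 1\{Q\cap K\neq\emptyset\}\prod_i\ell_i^{\lambda_i}\,\pi_k^{\otimes d}(dQ)\le C_{\boldsymbol\lambda}\max_{|I|=s}\chi_I(\boldsymbol\lambda)^k.\tag{8}$$

*Proof.* We may assume $K\subset(0,1)^d$. For general $K$, apply the result to $K\cap[\zeta,1-\zeta]^d$ and let $\zeta\downarrow0$. Use dominated convergence for $W_t$ and $\Phi$, and Fatou's lemma for the upper bounds.

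For a fixed node, the face coordinates of its cell other than 0 and 1 have a joint density. Different sides are independent. So almost surely the following hold for all cells.

- If $\overline{Q_u}$ meets $K$, then $Q_u$ does. Indeed, when these faces move outwards at a common speed, at most one position is exceptional.
- The corners $y_\theta$ avoid any given null subset of $(0,1)^J$.
- The point $b_I(y_\theta)$ is not on the boundary of $\mathrm{pr}_IQ_u$.

Thus we may replace $\overline Q$ by $Q$ in (7), and regard the terms with $I\ne\emptyset$ as probes with $S=[0,1)^I$.

*The case $\dim K\le m$.* Here $W_t=H_t=C_t$ almost surely. The terms with $|I|<s$ vanish, because $\mathrm{pr}_JK$ is null. The terms with $|I|>s$ contribute $O(t^{\beta-\varepsilon})$ by (5). By (6), the terms with $|I|=s$ sum to $t^\beta\Phi(K)+O(t^{\beta-\varepsilon})$. The bound on $\mathbb EH_t$ follows from (5). For (8), integrate each probe first over the sides in $I$, using Lemma 4(b), and then over the sides in $J$.

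*The case $s=1$ and $\dim K=d$.* The terms with $I=\emptyset$ reduce to $\mathbf 1\{c\in K\}$. Those with $|I|\ge2$ are negligible. Those with $I=\{i\}$ contribute
$$\kappa_{\{i\}}t^\beta\int\rho_{\{i\}}(b_{\{i\}}^-(y),y)\,dy+O(t^{\beta-\varepsilon}).\tag{9}$$

It remains to sum $\mathbf 1\{c\in K\}-\mathbf 1\{X_u\in K\}$ over occupied nodes. We have $X_u=\phi_{Q_u}(\xi)$, with $\xi$ uniform and independent of $(Q_u,\tau_u)$. So we may compute with a fixed $\xi$ and then integrate over $\xi$.

Move from $c$ to $x=\phi_Q(\xi)$ one coordinate at a time. Let $y$ denote the other coordinates during step $i$. That step decreases $\mathbf 1_K$ by
$$\mathbf 1\{c_i\le b_{\{i\}}^+(y)<x_i\}-\mathbf 1\{c_i<b_{\{i\}}^-(y)\le x_i\},\tag{10}$$
read as zero when the fibre is empty. These are two probes with $|S|=\xi_i$, which averages to $\frac12$. Apply (6) and add (9). Each of $b^+$ and $b^-$ receives weight $\frac12$, giving $t^\beta\Phi(K)$.

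Finally, suppose $Q$ is crossed. Either a term of (7) with $I\neq\emptyset$ equals 1, or $c\in K$. In the latter case some other corner is outside $K$, so some edge has exactly one endpoint in $K$. As in (10), that edge is detected by one of $d2^d$ probes. The bound on $\mathbb EH_t$ follows from (5). ∎

## 5. Estimates for general densities

Fix $\alpha\in(0,1]$ and $\Lambda<\infty$. From now on, $f$ ranges over all probability densities with
$$|\log f(x)-\log f(x')|\le\Lambda|x-x'|^\alpha .$$
Every $f_u$ belongs to this class, and
$$|\log f_u|\le\Lambda\,\mathrm{diam}(Q_u)^\alpha.\tag{11}$$
All bounds below are uniform over the class and over phases.

Write $A_t\prec a_t$ if $\|A_t\|_{L^p}\le C_{p,\zeta}\,t^\zeta a_t$ for all $p<\infty$, $\zeta>0$ and $t\ge1$. This relation respects sums and products. It also respects maxima over polynomially many terms that satisfy it uniformly.

**Lemma 8.**

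(a) $\max_{u\in\mathcal L_t}|Q_u|\prec t^{-1}$.

(b) $\sup_{K\in\mathcal K_s}|N_t(K)-t\mu(K)|\prec t^{m/d}$. The same holds with $n$ in place of $t$.

(c) For some $A\ge1$, the sum $\Xi=\sum_u\mathrm{diam}(Q_u)^A$ over the infinite tree has bounded moments of all orders.

(d) Let $\sigma=2/(d+m)$. For some $\nu\in(0,\frac12)$,
$$\sup_{F}\sum_{u\in\mathcal L_t:\ Q_u\cap F\neq\emptyset}|Q_u|^{\beta+\sigma\nu}\,\ell_{\min}(Q_u)^{-\nu}\prec1,$$
where $F$ ranges over all $m$-dimensional flats.

*Proof.* (a) A leaf contains no point. For large $t$, a box of volume at least $t^{\zeta-1}$ contains a box of at least half that volume with corners on the grid of mesh $1/\lceil t\rceil$. There are polynomially many such grid boxes. Each is empty with probability at most $\exp(-t^\zeta/C)$.

(b) If $s\ge2$, then $\mu(K)=0$, and almost surely no $m$-flat contains more than $d$ points.

If $s=1$, choose $j$ with $2^{jd}\le t<2^{(j+1)d}$. Decompose $K$ into its maximal dyadic cubes of levels $i\le j$ and a remainder. By convexity, there are at most $C2^{i(d-1)}$ cubes of level $i$, and the remainder is covered by $C2^{j(d-1)}$ cubes of level $j$. Simultaneously for all dyadic cubes of level $i\le j$, the number of points differs from its mean by $\prec(t2^{-id})^{1/2}$. The total error is therefore
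$$\prec\sum_{i\le j}2^{i(d-1)}(t2^{-id})^{1/2}\prec t^{1-1/d}.$$
The argument applies equally to binomial counts.

*A moment bound for (c) and (d).* Let $w_u=\prod_i\ell_i(Q_u)^{\lambda_i}$ with all $\lambda_i\ge0$. For flats $F$ of a given dimension, possibly $d$, put
$$S(F)=\sum_uw_u\mathbf 1\{Q_u\cap F\ne\emptyset\}.$$
We claim that if $\mathbb ES(F)$ is bounded uniformly in $F$, $f$ and the phase, then so is every moment.

Expand $S(F)^p$ over $p$-tuples of nodes, and group the tuples by their last common ancestor $u$. For a child $v$ of $u$, let $w_uS_v$ be the part of $S(F)$ in the subtree of $v$. The group of $u$ contributes
$$w_u^p\,\mathbf 1\{Q_u\cap F\ne\emptyset\}\Big[\big(1+\textstyle\sum_vS_v\big)^p-\sum_vS_v^p\Big].$$
Given the children's cells, the $S_v$ are independent, and each is bounded by a variable of the same kind as $S(F)$. Each occurs in the bracket with exponent at most $p-1$. Induction on $p$ and the inequality $w_u^p\le w_u$ give $\mathbb ES(F)^p\le C_p\,\mathbb ES(F)$. This proves the claim.

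(c) Take $F=\mathbb R^d$ and $w_u=\ell_i(Q_u)^A$. By (11), a round multiplies the expected total weight by at most $2^de^{\Lambda d}/(A+1)$. This is less than 1 for large $A$. Apply the moment bound and sum over $i$.

(d) Fix $j$, and take $\lambda_i=\beta+\sigma\nu-\nu\mathbf 1\{i=j\}$. For $|I|=s$,
$$\frac{d}{d\nu}\log\chi_I(\boldsymbol\lambda)\Big|_{\nu=0}\le\frac1{\beta+1}\Big[1-\sigma\Big(m+s\frac{\beta+1}{\beta+2}\Big)\Big]<0 .$$
Choose $\nu$ so small that $\chi_I(\boldsymbol\lambda)<1$ and $\boldsymbol\lambda\in[\beta/2,1]^d$ for all such $I$ and all $j$. By (8), there is $k$ such that, for uniform data, the cells of $\mathcal R_k$ meeting any given $m$-flat have expected total weight at most $\frac14$.

By (11), there is $\delta_0>0$ with the following property. Below any cell of diameter at most $\delta_0$, the law of the next $k$ rounds has density at most 2 with respect to the uniform model. Below such a cell, the expected weight meeting $F$ is thus at least halved every $k$ rounds. By (c), the expected number of cells of diameter greater than $\delta_0$ is bounded. Hence $\mathbb ES(F)\le C$, and all moments of $S(F)$ are bounded.

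It remains to take the supremum over $F$. Put $\zeta=t^{-2/\beta}$. A leaf with a side shorter than $\zeta$ has weight at most $1/t$, so these leaves contribute $\prec1$ in total.

Suppose any other leaf meets $F$. Then one of the $2^d$ translates $F+(\pm\zeta/4,\dots,\pm\zeta/4)$ contains a point of that leaf at distance at least $\zeta/4$ from its boundary. Choose a deterministic family of $t^{O(1)}$ flats such that the part of any $m$-flat inside the cube lies within $\zeta/8$ of one member. The remaining leaves then contribute at most $2^d$ times the maximum of $S$ over this family, which is $\prec1$. Finally, sum over $j$. ∎

## 6. Uniform convergence

Fix
$$\eta=\min\Big\{\frac{\beta-m/d}4,\frac{\alpha\beta}{3A}\Big\},\qquad r=t^{1-\eta},\qquad\delta=t^{-2/d}.$$
Let $t'\in[t,2t]$ be deterministic. All constants are uniform in $t'$.

### Reduction to polytopes

If $B\subset B'\subset B+[-\delta,\delta]^k$ are convex subsets of $\mathbb R^k$, then every box $Q\subset\mathbb R^k$ satisfies
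$$|(B'\setminus B)\cap Q|\le2k\delta\,|Q|/\ell_{\min}(Q).\tag{12}$$
To see this, add the $k$ segments of the small cube to $B$ one at a time. Each adds length at most $2\delta$ on each line parallel to it.

Bronshtein and Ivanov [2] showed that a convex subset of the unit ball of $\mathbb R^k$ is within Hausdorff distance $\delta$ of a polytope with $O(\delta^{-(k-1)/2})$ vertices. Apply this in the affine hull of $K\in\mathcal K_s$. Moving the vertices into $K$ gives an inner polytope. Adding a small cube within the affine hull gives an outer one. We obtain
$$K^-\subset K\subset K^+\subset\mathrm{aff}\,K,$$
where $K^-$ and $K^+$ are within distance $\delta$ and have at most $M=\lceil Ct^{m/d}\rceil$ vertices.

Let $\mathcal P$ be the family of all polytopes with at most $M$ vertices, restricted to dimension at most $m$ if $s\ge2$. By (12) and Lemma 8(b),
$$N^*:=\sup_KN_{2t}(K^+\setminus K^-)\prec t^{m/d}.$$
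The total cost is monotone in the query. Also, a cell crossed by $K$ but by neither of $K^\pm$ lies in $K^+\setminus K^-$. Therefore
$$W_{t'}(K^-)-N^*\le W_{t'}(K)\le W_{t'}(K^+)+N^*,\tag{13}$$
$$H_t(K)\le H_t(K^-)+H_t(K^+)+N^*.\tag{14}$$

### Comparison of two times

Put $H_t^*=\sup_{K\in\mathcal K_s}H_t(K)$. For $u\in\mathcal L_r$, put $T_u=(t'-r)\mu(Q_u)$. For $G\in\{W,H\}$, let $\overline G_T(K)$ denote the mean of $G_T(K)$ for uniform data, in the appropriate phase.

**Lemma 9.** Suppose $H_t^*\prec t^\gamma$ for some $\gamma\in[\beta,1]$. Then, for $G\in\{W,H\}$,
$$\sup_{P\in\mathcal P}\Big|G_{t'}(P)-\sum_{u\in\mathcal L_r}\overline G_{T_u}(P_u)\Big|\prec r^\gamma .$$

*Proof.* The parent of a crossed cell is crossed. So any query crosses at most $L:=1+2^dH_r^*\prec r^\gamma$ leaves of $\mathcal L_r$.

Let $n_u$ be the number of points arriving in $Q_u$ during $(r,t']$. Conditionally on the tree at time $r$, it is Poisson with mean $T_u$. Lemma 8(a) gives $\max T_u\prec t^\eta$, and hence $\max n_u\prec t^\eta$. Write
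$$G_{t'}(P)=G_r(P)+\sum_{u\in\mathcal L_r}G^u(P),$$
where $G^u$ is the contribution of the subtree at $u$. We have $G_r(P)\le L$ and $0\le G^u(P)\le n_u$. Also $G^u(P)=0$ unless $P$ crosses $Q_u$. Let $\mathbb E_r$ denote expectation given the tree at time $r$.

*Conditional means.* Couple the $n_u$ rescaled points with uniform points. By (11), the coupling fails with probability at most $Cn_u\,\mathrm{diam}(Q_u)^\alpha$. Hence
$$|\mathbb E_rG^u(P)-\overline G_{T_u}(P_u)|\le C(T_u+T_u^2)\,\mathrm{diam}(Q_u)^\alpha .$$
By Hölder's inequality, the sum of $\mathrm{diam}(Q_u)^\alpha$ over any $L$ cells is at most $L^{1-\alpha/A}\Xi^{\alpha/A}$. The total error is thus $\prec t^{2\eta+\gamma(1-\alpha/A)}$, uniformly in $P$. By the choice of $\eta$, this is at most $t^{\gamma-\eta}\le r^\gamma$.

*Fluctuations.* The processes $G^u(\cdot)$ are conditionally independent. By symmetrization [19, §2.3], with independent random signs $\epsilon_u$,
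$$\mathbb E_r\sup_P\Big|\sum_u\big(G^u(P)-\mathbb E_rG^u(P)\big)\Big|^p\le2^p\,\mathbb E_r\sup_P\Big|\sum_u\epsilon_uG^u(P)\Big|^p .$$

Condition on all the $n$ points that arrive by time $t'$. The vector $(G^u(P))_u$ is determined by which occupied cells meet $P$, and by which data points and cell corners lie in $P$. By Carathéodory's theorem, each of these conditions is a disjunction over $(d+1)$-tuples of vertices of $P$. By quantifier elimination, the condition for one tuple is decided by the signs of boundedly many polynomials of bounded degree.

In total there are $O(nM^{d+1})$ polynomials in the $dM$ vertex coordinates. A family of $N$ polynomials of bounded degree in $v$ variables has at most $(CN)^v$ sign patterns [18]. So the vector takes at most $(n+M+2)^{CM}$ values as $P$ varies.

Each value has Euclidean norm at most $\sqrt L\max n_u$. Hoeffding's inequality and a union bound show that the supremum of the signed sum has $L^p$ norm, over the signs, at most
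$$C_p\max_un_u\sqrt{LM\log(n+M+2)}\prec t^{\eta+(\gamma+m/d)/2}.$$
By the choice of $\eta$, this is again at most $t^{\gamma-\eta}\le r^\gamma$. ∎

**Lemma 10.** $H_t^*\prec t^\beta$.

*Proof.* Trivially $H_t^*\prec t$. Suppose $H_t^*\prec t^\gamma$ with $\gamma\in[\beta,1]$. Proposition 7, with $\lambda$ arbitrarily close to $\beta$, gives
$$\sup_P\sum_{u\in\mathcal L_r}\overline H_{T_u}(P_u)\prec r^\gamma t^{\eta\beta}.$$
Lemma 9 and (14) then give $H_t^*\prec t^{(1-\eta)\gamma+\eta\beta}$. Iteration brings the exponent arbitrarily close to $\beta$. ∎

From now on, $L\prec r^\beta$.

### The approximating field

Define
$$Z_r(K)=\sum_{u\in\mathcal L_r}\mu(Q_u)^\beta\,\Phi(K_u).$$
The functional $\Phi$ is bounded, and $\Phi(K_u)=0$ unless $K$ crosses $Q_u$. Hence $\sup_KZ_r(K)\prec1$.

**Lemma 11.** The function $Z_r$ is continuous on $\mathcal K_s$. For some $\varepsilon>0$,
$$\sup_K|Z_r(K^\pm)-Z_r(K)|\prec t^{-\varepsilon}.$$

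*Proof.* Since $g_{\beta+1}$ vanishes at 0 and 1, a change of variables gives
$$Z_r(K)=\sum_{|I|=s}\sum_\pm\int_{\mathrm{pr}_JK}\Theta_I(b_I^\pm(y),y)\,dy .$$
On each leaf, $\Theta_I$ is a constant multiple of $\rho_I\circ\phi_{Q_u}^{-1}$. So $\Theta_I$ is continuous in $z$ and bounded by an integrable function of $y$.

Suppose convex sets converge to $K$. Their fibres converge over every interior point of $\mathrm{pr}_JK$, and are eventually empty over every point outside $\mathrm{pr}_JK$. The boundary of $\mathrm{pr}_JK$ is null. Continuity follows by dominated convergence.

For the estimate, let $B\subset B'$ be either of the pairs $K^-\subset K$ and $K\subset K^+$. We use that $g_\beta\in L^2$ and that $g_{\beta+1}$ is $\beta/2$-Hölder.

*The case $s=1$.* Consider the term of $\Phi$ involving upper endpoints in direction $i$. Lower endpoints are treated symmetrically. Put
$$E=(B'-\mathbb R_+\mathbf e_i)\setminus(B-\mathbb R_+\mathbf e_i).$$
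By (12), $|E\cap[0,1]^d|\le C\delta$.

Rescale the upper endpoint functions of $B$ and $B'$ to the cell $Q_u$ and truncate them to $[0,1]$, using the value 0 for an empty fibre. Because $g_{\beta+1}(0)=g_{\beta+1}(1)=0$, these truncated functions give the corresponding terms of $\Phi(B_u)$ and $\Phi(B'_u)$. Their $L^1$ distance is $|E\cap Q_u|/|Q_u|$. By the Cauchy–Schwarz and Jensen inequalities, the two terms differ by at most
$$C\big(|E\cap Q_u|/|Q_u|\big)^{\beta/2}.$$
At most $2L$ leaves contribute. By Hölder's inequality, their total contribution to the difference of $Z_r$ is at most
$$C\max_u|Q_u|^{\beta/2}\,L^{1-\beta/2}\,\delta^{\beta/2}\prec(r^{1-\beta}\delta)^{\beta/2}.$$
This is a negative power of $t$, since $1-\beta<1/d$.

*The case $s\ge2$.* Both sets lie in one $m$-flat $F$. The term of index $I$ vanishes unless $\mathrm{pr}_J$ is injective on $F$. If it is injective, the two terms are integrals of the same function over the rescaled projections of $B$ and $B'$. By (12) and Cauchy–Schwarz,
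$$|\Phi(B'_u)-\Phi(B_u)|\le C\min\{1,\delta/\ell_{\min}(Q_u)\}^{1/2}\le C(\delta/\ell_{\min}(Q_u))^\nu .$$
Leaves of volume at most $t^{-1-1/(2d)}$ contribute at most $CLt^{-\beta-\beta/(2d)}\prec t^{-\beta/(2d)}$. By Lemma 8(d), the other leaves contribute
$$\prec\delta^\nu t^{\sigma\nu(1+1/(2d))}.$$
This is a negative power of $t$, because $\sigma(1+\frac1{2d})=\frac{2d+1}{d(d+m)}<\frac2d$. ∎

### Proof of the convergence in Theorem 1

Lemmas 9 and 10 and Proposition 7 give
$$\sup_{P\in\mathcal P}|W_{t'}(P)-(t'-r)^\beta Z_r(P)|\prec r^\beta t^{\eta(\beta-\varepsilon_0)}=t^{\beta-\eta\varepsilon_0}.$$
Combine this with (13), Lemma 11 and $r/t'\le t^{-\eta}$. For some $\varepsilon_1>0$, we obtain
$$\sup_{K\in\mathcal K_s}|t'^{-\beta}W_{t'}(K)-Z_r(K)|\prec t^{-\varepsilon_1}\qquad(t\le t'\le2t).\tag{15}$$

Put $Y_t=t^{-\beta}W_t$. Applying (15) at $t$ and at $t'$ gives $\sup_K|Y_{t'}-Y_t|\prec t^{-\varepsilon_1}$. Hence $Y_{2^k}$ converges uniformly, almost surely and in every $L^p$, to a limit $Z$. Moreover,
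$$\sup_K|Y_t(K)-Z(K)|\prec t^{-\varepsilon_1}.\tag{16}$$
In particular, $\sup Z$ has bounded moments. By (15), $Z$ is almost surely a uniform limit of the continuous functions $Z_{2^{k(1-\eta)}}$, so it is continuous.

The $n$th point arrives between times $n-n^{2/3}$ and $n+n^{2/3}$, except with probability smaller than every power of $1/n$. Since $W_t$ increases with $t$ and $W_n\le n$, (16) gives
$$\sup_K|n^{-\beta}W_n(K)-Z(K)|\prec n^{-\min(\varepsilon_1,1/3)}.$$
By Lemma 8(b), replacing $W_n$ by $C_n-n\mu$ adds an error $\prec n^{m/d-\beta}$. This proves the $L^p$ statements. Markov's inequality and the Borel–Cantelli lemma give the almost sure statements. ∎

**Remark on ties.** The theorem also holds for half-open cells $\prod[c_i,c_i+\ell_i)$. The cost is then between $C_n(K)$ and $\liminf_{\zeta\downarrow0}C_n((1-\zeta)K+\zeta\mathbf 1)$. The claim follows from uniformity and the continuity of $Z$ and $\mu$.

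## 7. The limit field

Let $\mathcal G_k$ be generated by the points and arrival times of the nodes above $\mathcal R_k$. Decompose $W_t$ at $\mathcal R_k$ and let $t\to\infty$. This gives
$$Z(K)=\sum_{u\in\mathcal R_k}\mu(Q_u)^\beta Z^{(u)}(K_u).\tag{17}$$
Given $\mathcal G_k$, the $Z^{(u)}$ are independent limit fields for the densities $f_u$.

**Proof of Theorem 2.** Proposition 7 and (16) give $\mathbb EZ(K)=\Phi(K)$. By (17),
$$\mathbb E[Z(K)\mid\mathcal G_k]=\sum_{u\in\mathcal R_k}|Q_u|^\beta\Phi(K_u).$$
Martingale convergence completes the proof. ∎

**Proof of positivity in Theorem 1.** We first show that for each $a>0$ there are $\zeta,a'>0$ such that
$$\Phi(K)\ge a\ \text{ and }\ |\log f|\le\zeta\quad\Longrightarrow\quad\mathbb P(Z(K)>0)\ge a'.\tag{18}$$
By (16), Proposition 7 and coupling with uniform points, for $t\ge1$ and $\zeta\le1$,
$$|\mathbb EZ(K)-\Phi(K)|\le Ct^{-\varepsilon}+Ct^2\zeta .$$
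Choose $t$ large and then $\zeta$ small, so that $\mathbb EZ(K)\ge a/2$. Since $\mathbb EZ(K)^2\le C$, Cauchy–Schwarz gives (18).

Now let $K$ be as in the theorem. We choose a point $x$ in the open cube.

- If $\dim K=m$, take $x$ in the relative interior of $K$.
- If $\dim K=d$, take $x\in\partial K$ that is a vertex of a small axis-parallel cube contained in $K$. To find one, slide a small cube from the interior of $K$ towards a point of $(0,1)^d\setminus K$, and stop at its last position inside $K$.

Let $u_k\in\mathcal R_k$ be the node whose cell contains $x$. Let $\theta^k$ be the relative position of $x$ in that cell. By Lemma 8(c), the diameters of these cells tend to zero.

Suppose $\theta^k\in[2b,1-2b]^d$ for some $b>0$, and $k$ is large. Then $\Phi(K_{u_k})\ge a(b)>0$, for the following reasons. The weights $\rho_I$ are bounded below on $\theta^k+[-b,b]^d$.

- If $\dim K=m$, then $K_{u_k}$ contains an $m$-dimensional disc of radius $b$ centred at $\theta^k$. One of the coordinate projections of this disc has $m$-volume bounded below.
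- If $\dim K=d$, then $K_{u_k}$ contains one orthant of $\theta^k+[-b,b]^d$ and misses the interior of the opposite one. The relative isoperimetric inequality and (1) give the bound.

It remains to show that $\theta^k$ returns infinitely often to a compact subset of the open cube. A uniform cut takes a relative position $\theta\in(0,1)$ to a position $\theta'$ with
$$\mathbb E\,\theta'^{-1/2}=\int_\theta^1\sqrt{v/\theta}\,dv+\int_0^\theta\sqrt{\frac{1-v}{\theta-v}}\,dv\le\tfrac23\theta^{-1/2}+2 .$$
Put $V_k=\sum_i\big((\theta_i^k)^{-1/2}+(1-\theta^k_i)^{-1/2}\big)$. Once the cell is small enough, (11) bounds all subsequent densities by $9/8$. From that stopping time on,
$$\mathbb E[V_{k+1}\mid\mathcal G_k]\le\tfrac34V_k+5d .$$
The conditional Fatou lemma gives $\liminf V_k<\infty$ almost surely, as required.

By (11), (17) and (18), $\limsup_k\mathbb P(Z(K)>0\mid\mathcal G_k)>0$ almost surely. Lévy's zero–one law gives $Z(K)>0$ almost surely. ∎

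**Proof of Corollary 3.** For $K=\{z\}\times[0,1]^J$, only the index $I$ contributes to $\Phi$. Thus $\Phi(K)=\kappa_I\prod_{i\in I}g_{\beta+1}(z_i)$. For a cell meeting $K$, the term $|Q_u|^\beta\Phi(K_u)$ in Theorem 2 is a fixed constant times
$$\prod_{i\in I}\big((z_i-c_i)(c_i+\ell_i-z_i)\big)^{\beta/2}\prod_{j\in J}\ell_j^\beta .$$
A cut in a coordinate of $I$ multiplies this expression by $U^{\beta/2}$. A cut in a coordinate of $J$ produces two terms, with factors $V^\beta$ and $(1-V)^\beta$. Given the past, $U$ and $V$ are uniform, whatever the value of $z$. So the law of the martingale divided by $\Phi(K)$ does not depend on $z\in(0,1)^I$. Its limit is $\Psi$.

For quadtrees this gives $\Psi\overset d=\sum_hA_h\Psi_h$. The sum has $2^m$ terms, the $A_h$ are the products of the factors just described, and the $\Psi_h$ are independent copies of $\Psi$, independent of $(A_h)$. Direct integration gives
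$$\mathbb E\sum_hA_h^2=\frac{v^m}{(\beta+1)^s},\qquad\mathbb E\Big(\sum_hA_h\Big)^2=\frac{(v+2\mathrm B(\beta+1,\beta+1))^m}{(\beta+1)^s}.$$
Since $\mathbb E\Psi=1$ and $\mathbb E\Psi^2<\infty$, taking second moments gives the stated formula. ∎
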